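\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Barr}{Bar}

\begin{document}

\title[A short proof of the invariance of the Tate-Hochschild bracket]{A short proof of the invariance of the Gerstenhaber algebra structure on Tate-Hochschild cohomology}
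\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang proved that a singular equivalence of Morita type with level induces an isomorphism of Gerstenhaber algebras on Tate-Hochschild cohomology. We give a short proof of this theorem in its full generality. The main point is that a cocycle on a triangular matrix algebra descends to either diagonal corner after it is changed by a coboundary. The compatibility of the brackets then requires no computation.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a Noetherian algebra over a field $k$ whose enveloping algebra $A^e=A\otimes A^{\op}$ is Noetherian. Its \emph{Tate-Hochschild cohomology} $\HH^*_{\sg}(A,A)$ is the graded endomorphism ring of $A$ in the singularity category $\DD_{\sg}(A^e)$ of Buchweitz and Orlov \cite{Buc, Orl}, that is, in the bounded derived category of finitely generated bimodules modulo perfect complexes. In \cite{Wan21a}, Wang equipped this ring with a Lie bracket which makes it a Gerstenhaber algebra. The bracket is given by a formula on cochains, so a functor between singularity categories has no evident reason to preserve it.

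Wang showed in \cite{Wan21b} that singular equivalences of Morita type with level do preserve it. Following Keller \cite{Kel04}, he identified the bracket with a commutator in a relative singular derived Picard group, by means of explicit homotopies. A second proof is due to Chen, Li and Wang \cite[Theorem 9.6 and Proposition 9.7]{CLW}, who work with finite dimensional algebras and compare the underlying $B_\infty$-algebras. They adapt Keller's argument with a triangular matrix algebra \cite{Kel03}. To do so, they construct an explicit colimit complex computing the graded endomorphisms of a bimodule in its singularity category, and relate it to the singular cochain complexes of the algebras. Pan \cite{Pan} has recently given a relative version of the triangular comparison over a commutative ring.

We also use the triangular matrix algebra, but we need neither a cochain model for the bimodule nor any explicit homotopy. The only property of the formula for the bracket that enters is that it is natural with respect to algebra homomorphisms. In particular, its signs play no role.

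The paper has the following plan. Section \ref{sec2} recalls the definition of the bracket. Section \ref{sec3} contains two short lemmas on descending cocycles along a surjective homomorphism. In Section \ref{sec4}, we deduce that passing from a triangular matrix algebra to a diagonal corner preserves the bracket, and we place the two corner maps in an exact sequence. In Section \ref{sec5}, we obtain Wang's theorem.

\begin{thm}[= Theorem \ref{thm} and Corollary \ref{cor}]
Let $A$ and $B$ be Noetherian algebras over a field $k$ such that $A^e$ and $B^e$ are Noetherian. If $({}_AM_B,{}_BN_A)$ defines a singular equivalence of Morita type with level $l\geq 0$, then the functor
\[
\Sigma^l(M\otimes_B-\otimes_BN)\colon \DD_{\sg}(B^e)\longrightarrow \DD_{\sg}(A^e)
\]
induces an isomorphism of Gerstenhaber algebras $\HH^*_{\sg}(B,B)\to\HH^*_{\sg}(A,A)$. These Gerstenhaber algebras are also isomorphic whenever $A$ and $B$ are derived equivalent.
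\end{thm}

\begin{rem}
The strategy of showing that both corner maps are isomorphisms comes from \cite{Kel03, CLW}. The exact sequence of Proposition \ref{prop-les} is the singular form of a classical one \cite{Hap, GuGu}; compare \cite[Section 9]{CLW}. The maps $\phi_*$ and $\phi^*$ of Section \ref{sec3} are those of the deformation theory of morphisms \cite{GeSc}, and Rivera and Wang \cite{RiWa} use them for singular cochains to treat quasi-isomorphisms of dg algebras. For ordinary Hochschild cohomology, bracket preserving maps attached to homological epimorphisms and recollements were constructed by Hermann \cite{Her}. Our contribution is the use of Lemma \ref{lemma-descend}, which separates the question of the bracket from that of bijectivity, so that the latter can be settled by an adjunction.

Besides standard homological algebra, we quote only the construction of the Gerstenhaber structure and, for Corollary \ref{cor}, the existence of two-sided tilting complexes.
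\end{rem}

All algebras are unital algebras over the fixed field $k$, all functors are $k$-linear, and $\otimes$ and $\Hom$ without subscript are taken over $k$. Modules are left modules, and $A$-$B$-bimodules are identified with $A\otimes B^{\op}$-modules. No finiteness condition is imposed unless it is stated.

\section{Normalized bar resolution and the bracket}\label{sec2}

\subsection{Singularity categories}
We do not want to assume that auxiliary algebras such as $A\otimes B^{\op}$ are Noetherian, so we work with arbitrary modules. For an algebra $R$, let $\DD^b(R)$ be the bounded derived category of all $R$-modules. Let $\PP(R)$ be the thick subcategory of objects isomorphic to bounded complexes of projective modules. Put
\[
\Sg(R)=\DD^b(R)/\PP(R),\qquad \End^n(X)=\Hom_{\Sg(R)}(X,\Sigma^nX).
\]
An exact functor between module categories which preserves projectives induces, termwise, a triangle functor between these quotients. Natural transformations between such functors descend as well, and hence so do adjunctions.

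The following lemma is well known (cf. \cite[Section 2]{Kel18}).

\begin{lemma}\label{lemma-colim}
Let $X$ and $Y$ be $R$-modules, let $P$ be a projective resolution of $Y$, and put $P_{\geq p}=P/P_{<p}$. The morphisms $Y\cong P\to P_{\geq p}$, which are invertible in $\Sg(R)$, induce a bijection
\[
\varinjlim_p\Hom_{\DD^b(R)}(X,\Sigma^nP_{\geq p})\longrightarrow\Hom_{\Sg(R)}(X,\Sigma^nY).
\]
If $R$ is Noetherian and $X$, $Y$ are finitely generated, then the canonical functor $\DD_{\sg}(R)\to\Sg(R)$ is bijective on morphisms from $X$ to $\Sigma^nY$.
\end{lemma}

\begin{proof}
Consider a triangle $Q\to P_{\geq p}\xrightarrow{s}Y'\to\Sigma Q$ in which $Q$ is a bounded complex of projectives. For large $q$ we have $\Hom_{\DD^b(R)}(Q,P_{\geq q})=0$ for degree reasons, so the projection $P_{\geq p}\to P_{\geq q}$ factors through $s$. Now every morphism $X\to\Sigma^nY$ of $\Sg(R)$ is a fraction $(\Sigma^ns)^{-1}a$ for such an $s$ with $p=0$. Moreover, a morphism $X\to\Sigma^nP_{\geq p}$ vanishes in $\Sg(R)$ only if it is annihilated by some $\Sigma^ns$. This gives surjectivity and injectivity.

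In the Noetherian case, choose $P$ with finitely generated terms. The same argument computes the morphisms in $\DD_{\sg}(R)$ by the same colimit.
\end{proof}

We may therefore put $\HH^n_{\sg}(A,A)=\End^n(A)$, computed in $\Sg(A^e)$, for every algebra $A$. This agrees with the definition in the introduction when $A^e$ is Noetherian.

\subsection{The definition of the bracket}\label{sec2.2}
Let $\pi\colon A\to\overline A=A/k1$ be the projection. Let $\varepsilon\colon\Barr(A)\to A$ be the normalized bar resolution, with $\Barr_p(A)=A\otimes\overline A^{\otimes p}\otimes A$. For a bimodule $Y$, the Hochschild complex is $C^*(A,Y)=\Hom_{A^e}(\Barr(A),Y)$, so that $C^m(A,Y)=\Hom(\overline A^{\otimes m},Y)$. We write $\delta$ for its differential.

The $p$-th syzygy $\Omega^p(A)$ is the cokernel of $\Barr_{p+1}(A)\to\Barr_p(A)$. The standard contraction of $\Barr(A)$ shows that $1\otimes\overline A^{\otimes p}\otimes A$ is a complement to the boundaries in $\Barr_p(A)$. As usual, we use this to identify $\Omega^p(A)$ with $\overline A^{\otimes p}\otimes A$.

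The projection $\sigma\colon\Barr(A)\to\Sigma^p\Omega^p(A)$ induces a quasi-isomorphism on $\Barr(A)_{\geq p}$, so it is invertible in $\Sg(A^e)$. A cocycle $f\in C^m(A,\Omega^p(A))$ thus defines a class $\langle f\rangle\in\HH^r_{\sg}(A,A)$, where $r=m-p$, by the zigzag
\begin{equation}\label{eq-zigzag}
A\xleftarrow{\ \varepsilon\ }\Barr(A)\xrightarrow{\ f\ }\Sigma^m\Omega^p(A)\xleftarrow{\ \Sigma^r\sigma\ }\Sigma^r\Barr(A)\xrightarrow{\ \Sigma^r\varepsilon\ }\Sigma^rA.
\end{equation}
By Lemma \ref{lemma-colim}, this identifies $\HH^r_{\sg}(A,A)$ with $\varinjlim_p\HH^{r+p}(A,\Omega^p(A))$. In particular, every class has the form $\langle f\rangle$ with $m\geq1$.

Let $f\in C^m(A,\Omega^p(A))$ and $g\in C^n(A,\Omega^q(A))$ with $m,n\geq1$. Put
\[
\overline g=(\id^{\otimes q}\otimes\pi)g\colon\overline A^{\otimes n}\longrightarrow\overline A^{\otimes q+1}.
\]
Wang's circle product and bracket are the following elements of $C^{m+n-1}(A,\Omega^{p+q}(A))$:
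\begin{equation}\label{eq-bracket}
\begin{split}
f\circ g={}&\sum_{i=1}^m\pm(\id^{\otimes q}\otimes f)(\id^{\otimes i-1}\otimes\overline g\otimes\id^{\otimes m-i})\\
&+\sum_{i=1}^p\pm(\id^{\otimes p-i}\otimes\overline g\otimes\id^{\otimes i})(\id^{\otimes n-1}\otimes f),\\
[f,g]={}&f\circ g-(-1)^{(m-p-1)(n-q-1)}g\circ f.
\end{split}
\end{equation}
The signs $\pm$ depend only on $m,n,p,q,i$, and this is all we need to know about them.

For every algebra $A$, the bracket of two cocycles is a cocycle, and the rule
\[
[\langle f\rangle,\langle g\rangle]=\langle[f,g]\rangle
\]
is well defined. Together with the cup product, which is the Yoneda product, it makes $\HH^*_{\sg}(A,A)$ a Gerstenhaber algebra \cite[Sections 4 and 5]{Wan21a}. This is the structure to which the main theorem refers. We have written it as in \cite[Section 3.2]{Wan21b}; the formulas of \cite{Wan21a} are the mirror images of these.

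\section{Descent of cocycles along a surjection}\label{sec3}

Let $\phi\colon T\to A$ be a surjective homomorphism of algebras. We also write $\phi$ for every map obtained by applying it to each tensor factor. Thus we have a morphism $\phi\colon\Barr(T)\to\Barr(A)$ of complexes of $T$-bimodules, and surjective $T$-bimodule maps $\phi\colon\Omega^p(T)\to\Omega^p(A)$. They give morphisms of complexes
\[
C^*(T,\Omega^p(T))\xrightarrow{\ \phi_*\ }C^*(T,\Omega^p(A))\xleftarrow{\ \phi^*\ }C^*(A,\Omega^p(A)),
\]
where $\phi_*F=\phi F$ and $\phi^*f=f\phi$. We say that $F$ \emph{descends to} $f$ if $\phi F=f\phi$.

\begin{lemma}\label{lemma-natural}
If $F$ descends to $f$ and $G$ descends to $g$, then $[F,G]$ descends to $[f,g]$.
\end{lemma}

\begin{proof}
Since $\phi\pi=\pi\phi$, we have $\phi\overline F=\overline f\phi$ and $\phi\overline G=\overline g\phi$. Hence $\phi$ can be moved past both factors of each summand in (\ref{eq-bracket}), and this replaces $F$ and $G$ by $f$ and $g$.
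\end{proof}

\begin{lemma}\label{lemma-descend}
Suppose that $A$ is projective as a left or as a right $T$-module. Then every cocycle $F\in C^m(T,\Omega^p(T))$ is cohomologous to one which descends to a cocycle.
\end{lemma}

\begin{proof}
The complex $Q=A\otimes_T\Barr(T)\otimes_TA$ consists of free $A^e$-modules. Its homology is $\Tor^T_*(A,A)$, which is $A\otimes_TA=A$ in degree zero and vanishes elsewhere. So the map $Q\to\Barr(A)$ induced by $\phi$ is a map of free resolutions of $A$ over the identity, and is therefore a homotopy equivalence. Applying $\Hom_{A^e}(-,\Omega^p(A))$ shows that $\phi^*$ is a quasi-isomorphism.

Consequently $\phi_*F=\phi^*f+\delta h$ for a cocycle $f$ and a cochain $h$. Since $k$ is a field, $\phi_*$ is surjective, so $h=\phi_*H$ for some $H$. Then $F-\delta H$ descends to $f$.
\end{proof}

\section{The triangular matrix algebra}\label{sec4}

Let $M$ be an $A$-$B$-bimodule which is projective on each side. Put
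\[
T=\begin{pmatrix}A&M\\0&B\end{pmatrix},\qquad
e_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
e_2=\begin{pmatrix}0&0\\0&1\end{pmatrix},
\]
and $A_i=e_iTe_i$, so that $A_1=A$ and $A_2=B$. For $i\leq j$, the functor $R_{ij}$ from $T$-bimodules to $A_i$-$A_j$-bimodules and its left adjoint $L_{ij}$ are given by
\[
R_{ij}(X)=e_iXe_j,\qquad L_{ij}(Y)=Te_i\otimes_{A_i}Y\otimes_{A_j}e_jT.
\]
By the assumption on $M$, the left $A_i$-module $e_iT$ and the right $A_i$-module $Te_i$ are projective. Hence both functors are exact. Both preserve projectives, since $R_{ij}(T\otimes T)=e_iT\otimes Te_j$ and $L_{ij}(A_i\otimes A_j)=Te_i\otimes e_jT$. They therefore induce adjoint triangle functors between $\Sg(T^e)$ and $\Sg(A_i\otimes A_j^{\op})$. In particular, $R_{ii}$ gives a homomorphism of graded algebras
\[
\rho_i\colon\HH^*_{\sg}(T,T)\longrightarrow\HH^*_{\sg}(A_i,A_i).
\]

\begin{prop}\label{prop-corner}
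The maps $\rho_1$ and $\rho_2$ are morphisms of Gerstenhaber algebras.
\end{prop}

\begin{proof}
Fix $i$, and let $\phi\colon T\to A_i$ be the surjective algebra homomorphism $t\mapsto e_ite_i$. We first claim that
\begin{equation}\label{eq-rho}
\rho_i\langle F\rangle=\langle f\rangle\quad\text{whenever a cocycle $F$ descends to a cocycle $f$.}
\end{equation}
Indeed, the zigzags (\ref{eq-zigzag}) for $F$ and $f$ then form a commutative diagram of complexes of $T$-bimodules
\[
\xymatrix@C=1.7pc{
T\ar[d]^-{\phi}&\Barr(T)\ar[l]\ar[r]^-{F}\ar[d]^-{\phi}&\Sigma^m\Omega^p(T)\ar[d]^-{\phi}&\Sigma^r\Barr(T)\ar[l]\ar[r]\ar[d]^-{\phi}&\Sigma^rT\ar[d]^-{\phi}\\
A_i&\Barr(A_i)\ar[l]\ar[r]^-{f}&\Sigma^m\Omega^p(A_i)&\Sigma^r\Barr(A_i)\ar[l]\ar[r]&\Sigma^rA_i.}
\]
Apply $R_{ii}$. The top row now represents $\rho_i\langle F\rangle$. The bottom row is unchanged, because $\phi(e_i)=1$. The two outer vertical maps become identities. This proves (\ref{eq-rho}).

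Since $A_1=Te_1$ as a left $T$-module and $A_2=e_2T$ as a right $T$-module, Lemma \ref{lemma-descend} applies to $\phi$. So any two homogeneous classes in $\HH^*_{\sg}(T,T)$ are represented by cocycles $F$, $G$ which descend to cocycles $f$, $g$. By Lemma \ref{lemma-natural} and (\ref{eq-rho}),
\[
\rho_i[\langle F\rangle,\langle G\rangle]=\rho_i\langle[F,G]\rangle=\langle[f,g]\rangle=[\rho_i\langle F\rangle,\rho_i\langle G\rangle].\qedhere
\]
\end{proof}

The functor $-\otimes_AM$ on $A^e$-modules and the functor $M\otimes_B-$ on $B^e$-modules are exact and preserve projective bimodules. They induce maps
\[
\HH^n_{\sg}(A,A)\xrightarrow{\ \lambda\ }\End^n(M)\xleftarrow{\ \mu\ }\HH^n_{\sg}(B,B),
\]
where $\End^n(M)$ is computed in $\Sg(A\otimes B^{\op})$.

\begin{prop}\label{prop-les}
There is a long exact sequence
\[
\cdots\to\HH^n_{\sg}(T,T)\xrightarrow{(\rho_1,\rho_2)}\HH^n_{\sg}(A,A)\oplus\HH^n_{\sg}(B,B)\xrightarrow{(\lambda,-\mu)}\End^n(M)\to\cdots.
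\]
\end{prop}

\begin{proof}
Since $Te_1=A$ and $e_2T=B$, the counit identifies $L_{ij}R_{ij}(T)$ with an ideal $I_{ij}$ of $T$, namely
\[
I_{11}=e_1T,\qquad I_{22}=Te_2,\qquad I_{12}=M.
\]
We have $R_{ij}(I_{ij})=e_iTe_j$, and the adjunction says that
\begin{equation}\label{eq-adj}
\Hom_{\Sg(T^e)}(I_{ij},\Sigma^nT)\longrightarrow\End^n(e_iTe_j),\qquad h\longmapsto R_{ij}(h),
\end{equation}
is bijective. As $I_{11}+I_{22}=T$ and $I_{11}\cap I_{22}=I_{12}$, there is an exact sequence of $T$-bimodules
\[
0\longrightarrow I_{12}\xrightarrow{\ x\mapsto(x,-x)\ }I_{11}\oplus I_{22}\longrightarrow T\longrightarrow0.
\]
Applying $\Hom_{\Sg(T^e)}(-,\Sigma^nT)$ and using (\ref{eq-adj}), we get a long exact sequence with the stated terms. It remains to identify the maps.

Under (\ref{eq-adj}), the restriction of $z\colon T\to\Sigma^nT$ to $I_{ii}$ corresponds to $R_{ii}(z)=\rho_i(z)$. Likewise, the restriction of $h\colon I_{11}\to\Sigma^nT$ to $I_{12}$ corresponds to $R_{12}(h)$. The right action of $M\subset T$ gives a natural transformation $R_{11}(X)\otimes_AM\to R_{12}(X)$. For both $X=I_{11}$ and $X=T$ it is the canonical isomorphism $A\otimes_AM\to M$. Hence $R_{12}(h)=\lambda(R_{11}(h))$. In the same way, the transformation $M\otimes_BR_{22}(X)\to R_{12}(X)$ gives $R_{12}(h)=\mu(R_{22}(h))$ for $h\colon I_{22}\to\Sigma^nT$.
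\end{proof}

\section{Invariance under singular equivalences of Morita type with level}\label{sec5}

Let $\DD_0(A,B)\subset\DD^b(A\otimes B^{\op})$ be the full triangulated subcategory of complexes whose restrictions lie in $\PP(A)$ and in $\PP(B^{\op})$. It contains $\PP(A\otimes B^{\op})$, so
\[
\Sg_0(A,B)=\DD_0(A,B)/\PP(A\otimes B^{\op})
\]
is a full subcategory of $\Sg(A\otimes B^{\op})$.

Let $X\in\DD_0(A,B)$ and $Y\in\DD_0(B,C)$. As a complex of $A$-modules, $X\otimes^{\LL}_BY$ lies in the thick subcategory generated by the direct sums of copies of $X$, hence in $\PP(A)$. Together with the symmetric argument, this gives $X\otimes^{\LL}_BY\in\DD_0(A,C)$. Moreover, the complexes $(A\otimes B)\otimes_BY=A\otimes Y$ and $X\otimes_B(B\otimes C)=X\otimes C$ lie in $\PP(A\otimes C^{\op})$, as do direct sums of copies of them. So $X\otimes^{\LL}_BY$ lies in $\PP(A\otimes C^{\op})$ as soon as $X$ or $Y$ is a bounded complex of projective bimodules. Thus the derived tensor product, with its associativity and unit isomorphisms, descends to bifunctors
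\[
\Sg_0(A,B)\times\Sg_0(B,C)\longrightarrow\Sg_0(A,C),
\]
which we write simply as $\otimes_B$.

\begin{prop}\label{prop-main}
Let $M$ be an $A$-$B$-bimodule which is projective on each side. Suppose that there are an object $N'$ of $\Sg_0(B,A)$ and isomorphisms $u\colon M\otimes_BN'\to A$ in $\Sg_0(A,A)$ and $N'\otimes_AM\cong B$ in $\Sg_0(B,B)$. Then the maps
\[
\Phi\colon\HH^n_{\sg}(B,B)\longrightarrow\HH^n_{\sg}(A,A),\qquad y\longmapsto(\Sigma^nu)(M\otimes_By\otimes_BN')u^{-1},
\]
form an isomorphism of Gerstenhaber algebras. It equals $\lambda^{-1}\mu$, and so does not depend on $u$.
\end{prop}

\begin{proof}
The functors
\[
-\otimes_AM\colon\Sg_0(A,A)\to\Sg_0(A,B),\qquad M\otimes_B-\colon\Sg_0(B,B)\to\Sg_0(A,B)
\]
have quasi-inverses $-\otimes_BN'$ and $N'\otimes_A-$. Hence $\lambda$ and $\mu$ are bijective in every degree (cf. \cite[Proposition 9.7]{CLW}). By Proposition \ref{prop-les}, the map $(\rho_1,\rho_2)$ is then injective with image $\{(x,y)\mid\lambda(x)=\mu(y)\}$. So $\rho_1$ and $\rho_2$ are bijective and $\lambda^{-1}\mu=\rho_1\rho_2^{-1}$. By Proposition \ref{prop-corner}, this is an isomorphism of Gerstenhaber algebras.

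Finally, let $x=\lambda^{-1}\mu(y)$. Then $M\otimes_By\otimes_BN'=x\otimes_A(M\otimes_BN')$. The naturality of $-\otimes_Au$ gives $(\Sigma^nu)(x\otimes_A(M\otimes_BN'))=xu$. Hence $\Phi(y)=x$.
\end{proof}

Following \cite{Wan15}, a pair of bimodules $({}_AM_B,{}_BN_A)$ defines a \emph{singular equivalence of Morita type with level} $l\geq0$ if $M$ and $N$ are finitely generated projective on each side, and
\[
M\otimes_BN\cong\Omega^l(A),\qquad N\otimes_AM\cong\Omega^l(B)
\]
in the stable categories of $A^e$-modules and of $B^e$-modules, respectively.

\begin{thm}\label{thm}
Let $A$ and $B$ be Noetherian algebras such that $A^e$ and $B^e$ are Noetherian. If $(M,N)$ defines a singular equivalence of Morita type with level $l$, then the triangle functor $\Sigma^l(M\otimes_B-\otimes_BN)\colon\DD_{\sg}(B^e)\to\DD_{\sg}(A^e)$ induces an isomorphism of Gerstenhaber algebras $\HH^*_{\sg}(B,B)\to\HH^*_{\sg}(A,A)$.
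\end{thm}

\begin{proof}
Put $N'=\Sigma^lN$, so that the given triangle functor is isomorphic to $M\otimes_B-\otimes_BN'$. A stable isomorphism is invertible in the singularity category. Hence we have isomorphisms
\[
M\otimes_BN'\cong\Sigma^l\Omega^l(A)\cong A,\qquad N'\otimes_AM\cong\Sigma^l\Omega^l(B)\cong B
\]
in $\DD_{\sg}(A^e)$ and $\DD_{\sg}(B^e)$, and so also in $\Sg_0(A,A)$ and $\Sg_0(B,B)$. The functor is computed termwise, so it commutes with the canonical functors $\DD_{\sg}\to\Sg$. By Lemma \ref{lemma-colim}, the map it induces on Tate-Hochschild cohomology is therefore the map $\Phi$ of Proposition \ref{prop-main}.
\end{proof}

\begin{cor}\label{cor}
If the derived categories of two algebras $A$ and $B$ are equivalent as $k$-linear triangulated categories, then $\HH^*_{\sg}(A,A)$ and $\HH^*_{\sg}(B,B)$ are isomorphic Gerstenhaber algebras.
\end{cor}

\begin{proof}
By Rickard's theorem (\cite{Ric}; see \cite{Kel98} for unbounded derived categories), there are bounded complexes of bimodules ${}_AX_B$ and ${}_BY_A$, perfect on each side, with $X\otimes^{\LL}_BY\cong A$ in $\DD^b(A^e)$ and $Y\otimes^{\LL}_AX\cong B$ in $\DD^b(B^e)$. As in \cite{Wan15}, we replace $X$ by a high syzygy. Let $P$ be a projective bimodule resolution of $X$ with $P_i=0$ for $i\ll0$. It is also a projective resolution on each side. So for large $r$ the cokernel $M$ of $P_{r+1}\to P_r$ is projective on each side, and $P_{\geq r}$ is quasi-isomorphic to $\Sigma^rM$. Then $X\cong\Sigma^rM$ in $\Sg_0(A,B)$, and Proposition \ref{prop-main} applies with $N'=\Sigma^rY$.
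\end{proof}

We end with two remarks which are not needed for the proofs above.

\begin{rem}
The argument also recovers the $B_\infty$-invariance proved in \cite{CLW}, with no finiteness assumption on the algebras. The singular Hochschild cochain complex $C_{\sg}(A)$ is the colimit of the complexes $C^{*+p}(A,\Omega^p(A))$ along $f\mapsto\pm\id\otimes f$. The pairs $(F,f)$ such that $F$ descends to $f$ along $T\to A_i$ form a subcomplex $Z_i\subset C_{\sg}(T)\times C_{\sg}(A_i)$. The cup product and the braces of \cite{Wan21a} are built from their arguments, identity maps, $\pi$ and the multiplication. So they preserve $Z_i$, as in Lemma \ref{lemma-natural}.

For each $p$, the projection $Z_i\to C_{\sg}(T)$ is the pullback of the quasi-isomorphism $\phi^*$ along the surjection $\phi_*$. It is therefore a quasi-isomorphism. By (\ref{eq-rho}), the other projection then induces $\rho_i$. In the situation of Proposition \ref{prop-main}, we obtain strict $B_\infty$-quasi-isomorphisms
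\[
C_{\sg}(A)\longleftarrow Z_1\longrightarrow C_{\sg}(T)\longleftarrow Z_2\longrightarrow C_{\sg}(B).
\]
\end{rem}

\begin{rem}
We passed to the subcategories $\Sg_0$ because the functor in Theorem \ref{thm} need not be an equivalence on all of $\DD_{\sg}(B^e)$, although this is asserted in \cite[Remark 6.1]{Wan21b}. For example, take $A=B=N=k[t]/(t^2)$, $M=A\oplus A^e$ and $l=0$. The functor sends the indecomposable object $k$ to $k\oplus(A\otimes k)$. Both summands are nonzero in $\DD_{\sg}(A^e)$, which is the stable category of a local self-injective algebra of dimension four.
\end{rem}

\end{document}
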